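\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\sz}{sz}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\FF}{\mathbb F}
\newcommand{\KK}{\mathbb K}
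\newcommand{\Qbar}{\overline{\mathbb Q}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}

\title{The Zilber--Pink conjecture for jets along curves in \(Y(1)^3\)}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend the Zilber--Pink theorem for curves in \(Y(1)^3\) from points
to jets of order two, for every Hodge generic curve. The new ingredient
concerns a single modular relation. Consider the points where modular
curves cross a fixed Hodge generic plane curve. We show that any
nontrivial algebraic relation between such a point and the first two
derivatives of the modular curve there holds only finitely often. The
proof rests on a height bound, obtained from the real structure of the
periods near the poles of the coordinates.
\end{abstract}

\maketitle

\section{Introduction}

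The special subvarieties of \(Y(1)^n=\mathbb A^n\) are the irreducible
components of the loci on which some coordinates equal singular moduli
and some pairs of coordinates satisfy modular equations
\(\Phi_N(x_i,x_j)=0\). An irreducible curve is \emph{Hodge generic} if it
lies in no proper special subvariety. Papas \cite[Theorem~1.1]{Pap26}
proved that such a curve in \(Y(1)^3\) meets the union of the special
subvarieties of codimension at least two in a finite set. We strengthen
this theorem by allowing the modular relations to be imposed on
derivatives as well.

Consider the space of \(2\)-jets of arcs in \(Y(1)^3\) whose coordinates
have nonzero derivative,
\[
 \mathcal J:=\{(x_i,x_i',x_i'')_{i=1,2,3}\in\mathbb A^9:
 x_1'x_2'x_3'\ne0\},
\]
with its projection \(\pi:\mathcal J\to Y(1)^3\). For a special
subvariety \(Y\) and \(k\in\{0,1,2\}\), let \(Y^{(k)}\subset\mathcal J\)
be the Zariski closure of the set of jets that agree to order \(k\) with
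an arc in the smooth locus of \(Y\). It is empty or has codimension
\((k+1)\codim Y\). For an irreducible \(X\subset\mathcal J\), a component
of \(X\cap Y^{(k)}\) is \emph{atypical} if its dimension exceeds
\(\dim X-(k+1)\codim Y\).

\begin{theorem}\label{thm:main}
Let \(C\subset Y(1)^3\) be a Hodge generic curve over \(\CC\), and let
\(X\subset\pi^{-1}(C)\) be an irreducible subvariety that dominates
\(C\). Then the atypical components of the intersections
\(X\cap Y^{(k)}\), for all special \(Y\) and all \(k\le2\), lie over a
finite subset of \(C\).
\end{theorem}

The theorem of Papas is the case \(X=\pi^{-1}(C)\), \(k=0\), and we use
it in the proof. Order two cannot be raised. The Schwarzian equation of
\(j\) gives one differential equation of order three that is satisfied by
every modular curve, and the variety of \(3\)-jets it defines meets all
of them atypically. Here is a first-order consequence.

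\begin{corollary}\label{cor:transverse}
Let \(C\subset Y(1)^3\) be a Hodge generic curve. Outside a finite subset
of \(C\), each point lies on at most one special surface, and \(C\) meets
that surface transversally.
\end{corollary}

For \(k=0\) the subject begins with Habegger and Pila \cite{HP12}, who
treated asymmetric curves. Further cases are due to Pila \cite{Pil17},
Daw and Orr \cite{DO25}, and Daw, Orr and Papas \cite{DOP25}. After
\cite{Pap26}, Aslanyan, Dill, Eterovi\'c and Fowler \cite{ADEF26} settled
the curves in \(Y(1)^4\) that are not defined over \(\Qbar\). OpenAI has
announced an effective form of the Zilber--Pink conjecture for all mixed
Shimura varieties \cite{Ope26}. We know that preprint only through
citations such as the one in \cite{ADEF26}, and we do not use it. The new
cases of Theorem~\ref{thm:main} are not instances of that conjecture. In
them \(Y\) is a surface, which meets \(C\) in the expected dimension, and
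only the derivatives behave atypically.

A Zilber--Pink conjecture with derivatives was first proposed by Pila, in
a different formulation. See Aslanyan \cite{Asl22} for its geometric
part, Spence \cite{Spe19} for special points, and
Remark~\ref{rem:limits} for a comparison. Tangencies have been studied as
unlikely intersections in tori \cite{MM23} and in elliptic schemes
\cite{CDMZ22}. We also recall related work in F.~Ballini's thesis, and we
claim no priority for the transversality assertion by itself.

\subsection{One isogeny relation and a differential condition}\label{subsec:setup}
Until Section~\ref{subsec:final}, \(C\) denotes a Hodge generic curve in
\(Y(1)^2\). A point \(s=(x_1,x_2)\in C(\CC)\) is \emph{modular} if its
coordinates are the \(j\)-invariants of isogenous elliptic curves
\(A_1,A_2\) without CM. The group \(\Hom(A_1,A_2)\) is then generated by
a cyclic isogeny \(\phi\), whose degree we denote by \(N\). No other
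cyclic subgroup of \(A_1\) has quotient \(A_2\). Hence, near \(s\), the
curve \(\Phi_N=0\) is a graph \(x_2=\varphi(x_1)\). Let
\(\varphi_s'\ne0\) and \(\varphi_s''\) be the derivatives of \(\varphi\)
at \(s\). They are found by implicit differentiation of \(\Phi_N\), so
they lie in \(\Q(s)\) and are compatible with field embeddings.

Fix a polynomial \(P\) in four variables that does not vanish
identically on \(C\times\mathbb A^2\), and put
\[
 \cS:=\{s\in C(\CC)\text{ modular}:P(s,\varphi_s',\varphi_s'')=0\}.
\]
Exchanging the coordinates replaces \((\varphi',\varphi'')\) by
\((1/\varphi',-\varphi''/\varphi'^3)\). So we may exchange them at the
cost of changing \(P\). Most of the paper is devoted to the following
bound.

\begin{theorem}\label{thm:height}
Suppose that \(C\) and \(P\) are defined over a number field \(K\), and
that both coordinates vary on \(C\). There are \(c_1,c_2>0\) such that
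\(h(x_1(s))\le c_1[K(s):K]^{c_2}\) for all \(s\in\cS\).
\end{theorem}

The strategy of Pila and Zannier \cite{PZ08} turns this into a finiteness
statement, from which Theorem~\ref{thm:main} follows.

\begin{theorem}\label{thm:one}
For every Hodge generic curve \(C\subset Y(1)^2\) over \(\CC\) and every
\(P\) as above, the set \(\cS\) is finite.
\end{theorem}

In other words, every infinite set of jets
\((s,\varphi_s',\varphi_s'')\) is Zariski dense in
\(C\times\mathbb A^2\). For example, \(C\) contains only finitely many
inflection points of modular curves.

\subsection{Outline of the proof}
A point of large height is extremely close, at some place, to any given
pole of the coordinates (Section~\ref{sec:proximity}). As in Andr\'e's
work on special points \cite{And98}, we oppose this closeness to a lower
bound from transcendence theory.

Near a pole of only one coordinate, at a complex place, the jet of the
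modular curve is described by a small vector in the real span of a period
lattice. A curve over \(\Qbar\) through the origin meets this real plane
in a finite set unless it is a line. So {\L}ojasiewicz's inequality can
stand in for a measure of algebraic independence. At multiplicative
places we use Nesterenko's method (Section~\ref{sec:single}).

Near a common pole the real structure may be algebraic. We then pair the
point with its complex conjugate and obtain a Hecke correspondence that
exchanges the coordinates (Section~\ref{sec:common}). This step was
suggested by the pairing with Frobenius conjugates in \cite{Pap26}, which
is credited there to OpenAI. If such a correspondence exists at every
pole, the polar divisors of the coordinates are \(\Q\)-linearly
equivalent, and a modular unit finishes the argument
(Section~\ref{sec:divisors}).

\subsection{Notation}
We write \(h(\cdot)\) for the absolute logarithmic height. The
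\emph{size} of an algebraic tuple \(\alpha\) is
\(\sz(\alpha):=[\Q(\alpha):\Q](1+h(\alpha))\). The letter \(c\) denotes
positive constants which, like implied constants, do not depend on \(s\).
Two elements of a field are \emph{related} if they satisfy some modular
equation. The standard fundamental domain is \(\mathcal F\).

\section{Preliminaries}

\subsection{Modular curves in local coordinates}
Let \(J(q)=q^{-1}+744+\cdots\) be the expansion of \(j\), and put
\(\vartheta:=q\,d/dq\) and \(J_k:=\vartheta^kJ\). Over \(\Qbar_p\) or a
field of Puiseux series, each \(x\) with \(|x|>1\) has a Tate parameter
\(q\), with \(J(q)=x\). It is given by a power series in \(1/x\) with
integer coefficients, which also converges for large complex \(x\). The
values \(J(q_1),J(q_2)\) are related if and only if \(q_1^a=q_2^b\) for
some \(a,b\ge1\). At a modular point, \(\pm\phi\) is induced by
\(u\mapsto u^a\) for such a pair with \(ab=N\), and \(q_1^a=q_2^b\) is a
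local equation of the modular curve.

If an arc is given by \(\log q_2=\psi(\log q_1)\), the chain rule gives
\begin{equation}\label{eq:chain}
 \varphi'=\psi'\,\frac{J_1(q_2)}{J_1(q_1)},\qquad
 \varphi''=\frac{\psi'^2J_2(q_2)+\psi''J_1(q_2)-\varphi'J_2(q_1)}
 {J_1(q_1)^2}.
\end{equation}

For a complex modular point, choose \(\tau_i\in\mathcal F\) with
\(j(\tau_i)=x_i\), and put \(y_i:=\Im\tau_i\). Then
\begin{equation}\label{eq:g}
 \tau_2=g\tau_1,\qquad
 g=\begin{pmatrix}g_1&g_2\\g_3&g_4\end{pmatrix}\in\SL_2(\R),
\end{equation}
where the entries of \(\sqrt N\,g\) are integers of absolute value
\(O(N^{10})\) \cite[Lemma~5.2]{HP12}.

Let \(\cQ(t;z)\) be a nonzero polynomial in \(z\) whose coefficients are
convergent Laurent series in \(t\). Its \emph{initial form} \(\cQ_0(z)\)
is the coefficient of the lowest power of \(t\). For small \(t\ne0\),
\begin{equation}\label{eq:initial}
 \cQ(t;z)=0\quad\Longrightarrow\quad|\cQ_0(z)|\ll|t|\max(1,|z|)^c.
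\end{equation}

\subsection{Functional transcendence}
\begin{theorem}[Pila--Tsimerman {\cite[Theorem~1.3]{PT16}}]\label{thm:AS}
Let \(\mathbb D\) be a field of characteristic zero with commuting
derivations \(D_k\) and constant field \(\mathbb D_0\). For
\(1\le i\le n\), let \(z_i,j_i,j_i',j_i'',j_i'''\in\mathbb D^\times\)
satisfy the third-order equation of \(j\), and
\(D_kj_i^{(l)}=j_i^{(l+1)}D_kz_i\) for \(l\le2\). If no \(j_i\) is
constant and no two are related, then the \(z_i,j_i,j_i',j_i''\) generate
a field of transcendence degree at least
\(3n+\operatorname{rank}(D_kz_i)\) over \(\mathbb D_0\).
\end{theorem}

The equation is invariant under affine changes of the variable. So the
theorem applies to \(j_i^{(l)}=J_l(q_i)\) and any \(z_i\) with
\(D_kz_i=D_kq_i/q_i\). In particular, on a branch of \(C\) where both
coordinates vary and have Tate parameters,
\begin{equation}\label{eq:independent}
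 z_i,\ J_1(q_i),\ J_2(q_i)\quad(i=1,2)\quad
 \text{are algebraically independent over }\mathbb D_0(x_1,x_2).
\end{equation}

\subsection{Periods and real planes}
\begin{theorem}\label{thm:forms}
Let \(\mathbf G\) be a commutative algebraic group over \(\Qbar\). Let
\(u\in\Lie\mathbf G(\CC)\) have algebraic exponential, and coordinates
\(u_i\) in a basis defined over \(\Qbar\).
\begin{enumerate}
\item \textup{(W\"ustholz \cite{Wus89})} The smallest subspace defined
over \(\Qbar\) that contains \(u\) is the Lie algebra of an algebraic
subgroup.
\item \textup{(Philippon--Waldschmidt \cite{PW88})} There is \(c>0\)
such that every nonzero value \(\Lambda=\beta_0+\sum\beta_iu_i\), with
\(\beta\) algebraic, satisfies \(\log|\Lambda|^{-1}\le c\sz(\beta)^c\).
\end{enumerate}
\end{theorem}

\begin{lemma}\label{lem:real}
Let \(\Pi\in\GL_2(\CC)\), and let \(f\in\Qbar[z_1,z_2]\) be irreducible,
with zero set \(Z\). Then at least one of the following holds:
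\begin{enumerate}
\item \(Z=\Pi\overline\Pi^{-1}\overline Z\);
\item the set \(Z_0:=Z\cap\Pi\R^2\) is finite, and
\(|f(z)|\gg\min(1,\operatorname{dist}(z,Z_0))^c\) on each bounded subset
of \(\Pi\R^2\).
\end{enumerate}
\end{lemma}

\begin{proof}
The map \(z\mapsto\Pi\overline\Pi^{-1}\bar z\) fixes \(\Pi\R^2\)
pointwise. If \(Z_0\) is infinite, the two irreducible curves in (1)
therefore share infinitely many points. Otherwise (2) is
{\L}ojasiewicz's inequality.
\end{proof}

\section{Places of proximity}\label{sec:proximity}

We begin the proof of Theorem~\ref{thm:height}. Let \(S\) be the smooth
projective model of \(C\). We call the poles of \(x_1\) and of \(x_2\) on
\(S\) \emph{cusps}, and enlarge \(K\) so that they are rational. Write
\(h:=h(x_1(s))\) and \(d:=[K(s):K]\).

Suppose that the theorem fails. Then there is a sequence of points
\(s\in\cS\) with \(h\to\infty\) and \(d=h^{o(1)}\). We keep this
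assumption until the end of Section~\ref{sec:divisors}. We omit the index
of the sequence, pass to subsequences freely, and regard \(s\) as a point
of \(S\). Each modular curve meets \(C\) in a finite set, so
\(N\to\infty\). The isogeny estimate of Gaudron and R\'emond
\cite[Theorem~1.4]{GR14} gives
\begin{equation}\label{eq:isogeny}
 N\ll d^2(1+h+\log d)^2,\qquad\text{so that}\qquad N\le h^{2+o(1)}.
\end{equation}

\begin{definition}
Let \(\sigma\) be a sequence of embeddings of \(K(s)\) into one of the
fields \(\CC\), \(\Qbar_p\), with constant restriction to \(K\). We say
that \(s\) is \emph{close to the cusp \(s_0\) along \(\sigma\)} if
\(\sigma(s)\to\sigma(s_0)\) and the value \(t\) of a local parameter at
\(\sigma(s)\) satisfies \(\log|t|^{-1}\gg h\).
\end{definition}

We then drop \(\sigma\) from the notation. By \eqref{eq:isogeny},
\(\log|t|^{-1}\) eventually exceeds every fixed power of \(\log N\).

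\begin{proposition}\label{prop:proximity}
For each cusp \(s_0\), a subsequence is close to \(s_0\) along suitable
embeddings. If \(s_0\) is a pole of both coordinates, these can be taken
to be complex embeddings for which \(g_3\ne0\) in \eqref{eq:g}.
\end{proposition}

\begin{proof}
Sums run over the embeddings \(\sigma\) of \(K(s)\) into \(\CC\) and into
all \(\Qbar_p\), each with weight \(1/[K(s):\Q]\). Let
\(\lambda_\sigma\ge0\) be local Weil functions for \([s_0]\). This
divisor is ample, so \(\sum\lambda_\sigma(s)\gg h\). The constants
\(c_\sigma\) below depend only on the place of \(\Q\), and almost all
vanish.

Suppose that \(s_0\) is a pole of only one coordinate, say \(x_2\). Then
\[
 \lambda_\sigma\le\log^+|x_2|_\sigma+c_\sigma,\qquad
 \min(\lambda_\sigma,\log^+|x_1|_\sigma)\le c_\sigma .
\]
At a finite place, \(|x_1(s)|>1\) if and only if \(|x_2(s)|>1\). So only
a fixed finite set of places of \(\Q\) contributes to the sum, and some
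\(\lambda_\sigma(s)\) is \(\gg h\).

Suppose that \(s_0\) is a common pole. Then
\(\lambda_\sigma\le\min_i\log^+|x_i|_\sigma+c_\sigma\). For \(a\mid N\),
let \(j_a\in K(s)\) be the invariant of the quotient of \(A_1\) by the
subgroup of order \(a\) of \(\ker\phi\). By \cite{Paz19},
\(h(j_a)\le h+O(\log2N)\). At a finite place with \(|x_i|>1\) we have
\(q_1^a=q_2^b\) with \(ab=N\), and \(j_a=J(q_1^a)\). At a complex place
with \(g_3=0\) we have \(\tau_2=(a\tau_1+b')/b\) with \(ab=N\), and
\(j_a=j(a\tau_1)=j(b\tau_2)\). As \(\max(a,b)\ge\sqrt N\), in both cases
\[
 \min_i\log^+|x_i|_\sigma\le N^{-1/2}\log^+|j_a|_\sigma+c_\sigma .
\]
All these places together contribute at most
\(N^{-1/2}\sum_{a\mid N}h(j_a)+O(1)=o(h)\). Hence
\(\lambda_\sigma(s)\gg h\) at some complex place with \(g_3\ne0\).
\end{proof}

\section{A pole of one coordinate}\label{sec:single}

\begin{proposition}\label{prop:single}
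Every cusp is a pole of both coordinates.
\end{proposition}

Suppose instead that \(s_0\) is a pole of \(x_2\) and not of \(x_1\). We
show that \(s\) cannot be close to \(s_0\), which contradicts
Proposition~\ref{prop:proximity}.

\subsection{Complex places}
Let \(A\) be an elliptic curve over \(\Qbar\) with a Weierstrass
equation. For \(\gamma\in H_1(A,\Z)\), let \(\omega_\gamma,\eta_\gamma\)
be the periods of \(dX/Y\) and \(X\,dX/Y\).

\begin{lemma}\label{lem:periods}
Let \(f\in\Qbar[z_1,z_2]\) be nonzero. If \(\gamma\ne0\), \(N\ge2\), and
\(z:=(\omega_\gamma,\eta_\gamma)/(2\pi i\sqrt N)\) is sufficiently small,
then \(\log|f(z)|^{-1}\ll(\log N)^c\).
\end{lemma}

\begin{proof}
We may assume that \(f\) is irreducible and \(f(0)=0\). Let
\(2\pi i\,\Pi\) be the matrix with columns \((\omega_k,\eta_k)\), for a
basis of \(H_1(A,\Z)\). Then \(z\in\Pi\R^2\) and \(|z|\gg N^{-1/2}\), so
case (2) of Lemma~\ref{lem:real} gives the result. Assume therefore that
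\(Z=B\overline Z\), where \(B:=\Pi\overline\Pi^{-1}\). By Legendre's
relation, \(\det B\) is algebraic.

The vectors \((\omega_\gamma,\eta_\gamma)\) are the periods of the
universal vector extension \(A^\natural\), whose only connected algebraic
subgroups are \(0\), \(\mathbb G_a\) and \(A^\natural\). By
Theorem~\ref{thm:forms}(1), no nonzero period lies on a line through
\(0\) defined over \(\Qbar\).

We claim that \(B\) is not algebraic. Otherwise
\(\omega_k=\alpha\bar\omega_k+\beta\bar\eta_k\) for \(k=1,2\), with
\(\alpha,\beta\in\Qbar\). Here \(\beta\ne0\), since
\(\omega_1/\omega_2\notin\R\). The plane defined by this relation is then
the smallest \(\Qbar\)-subspace containing the period
\((\omega_1,\bar\omega_1,\bar\eta_1)\) of \(A\times\overline A^\natural\).
So it is the Lie algebra of a subgroup isogenous to
\(\overline A^\natural\). This subgroup contains a copy of
\(\mathbb G_a\), which maps trivially to \(A\). Thus \((0,0,1)\) lies in
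the plane, and \(\beta=0\), a contradiction.

The matrices of determinant \(\det B\) that take \(\overline Z\) to \(Z\)
form a variety over \(\Qbar\). It is a coset of the stabilizer of \(Z\)
in \(\SL_2\), and it has a transcendental point. Hence \(Z\) is stable
under a one-dimensional torus or unipotent group. In suitable linear
coordinates, \(z_1z_2\) or \(z_2\) is then constant on \(Z\). Since
\(0\in Z\), it follows that \(f\) is a linear form. So \(f(z)\ne0\), and
\(2\pi i\sqrt Nf(z)\) is a linear form in
\(\omega_1,\eta_1,\omega_2,\eta_2\) with coefficients of size
\(O(\log N)\). Theorem~\ref{thm:forms}(2), for \((A^\natural)^2\),
concludes the proof.
\end{proof}

Suppose that \(s\) is close to \(s_0\) along complex embeddings. Let
\(\mathbb L\) be the field of convergent Laurent series over \(\Qbar\).
After replacing \(t\) by a root, \(x_1(t)\) is the invariant of a
Legendre family over \(\mathbb L\) with smooth fiber \(A\) at \(t=0\). By
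the Gauss--Manin equation, the periods of \(dX/Y\) in this family are
\[
 \Omega_\gamma(t)=\omega_\gamma f_1(t)+\eta_\gamma f_2(t),
 \qquad f_1,f_2\in\mathbb L .
\]
The series \(f_1,f_2\) are linearly independent, because \(x_1\) varies.

At \(s\) we have \(\tau_2=\Omega_{\gamma'}/\Omega_\gamma\), for classes
\(\gamma,\gamma'\) that span a sublattice of index \(N\). Define \(z\) as
in Lemma~\ref{lem:periods}, and put \(u:=z_1f_1+z_2f_2\). Then
\(|z|^2\asymp|\Omega_\gamma|^2/N\asymp1/y_2\), so \(z\to0\). The modular
curve through \(s\) is parametrized by
\((x_1(t),j(\Omega_{\gamma'}(t)/\Omega_\gamma(t)))\). By Legendre's
relation, the derivative of \(2\pi i\,\Omega_{\gamma'}/\Omega_\gamma\) is
\(\varpi/u^2\), where \(\varpi\) is a fixed nonzero algebraic multiple of
\(f_1f_2'-f_2f_1'\). Hence at \(s\)
\[
 \varphi'x_1'=J_1(q_2)\frac{\varpi}{u^2},\qquad
 \varphi''x_1'^2+\varphi'x_1''
 =J_2(q_2)\frac{\varpi^2}{u^4}
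 +J_1(q_2)\Bigl(\frac{\varpi'}{u^2}-\frac{2\varpi u'}{u^3}\Bigr).
\]
Here \(x_1,\varpi,u\) are differentiated with respect to \(t\), and
\(q_2\in\mathbb L\) is the Tate parameter of \(x_2\) on \(C\).

The map \(z\mapsto(u,u')\) is invertible over \(\mathbb L\). So these
formulas define a dominant rational map
\(z\mapsto(\varphi',\varphi'')\) over \(\mathbb L\), independent of
\(s\). Substituting it in \(P\) and clearing denominators gives a nonzero
\(\cQ\in\mathbb L[z_1,z_2]\) with \(\cQ(t;z)=0\). By \eqref{eq:initial},
\(|\cQ_0(z)|\ll|t|\), which contradicts Lemma~\ref{lem:periods}.

\subsection{Multiplicative places}
Let \(E_2,E_4,E_6\) be the normalized Eisenstein series. The next lemma
is a weak measure for Bertrand's algebraic independence theorem
\cite{Ber78}. Its proof combines the construction of Nesterenko
\cite{Nes96} with standard transference arguments. We include it for want
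of a convenient \(p\)-adic reference.

\begin{lemma}\label{lem:padic}
Let \(q_0\in\Qbar_p\) satisfy \(0<|q_0|<1\) and \(J(q_0)\in\Qbar\), and
put \(\theta:=(E_2,E_4,E_6)(q_0)\). Let \(\rho_0\in\Qbar_p\) be algebraic
over \(\Q(\theta)\). Then
\(\log|\rho-\rho_0|^{-1}\ll(1+h(\rho))^{20}\) for all rational
\(\rho\ne\rho_0\).
\end{lemma}

\begin{proof}
We first show that every algebraic point \(\alpha\in\Qbar_p^3\) satisfies
\begin{equation}\label{eq:approximation}
 \log|\theta-\alpha|^{-1}\ll\sz(\alpha)^{8/5}.
\end{equation}
Let \(n\) be large. In a monomial of degree at most \(n\) in
\(E_2,E_4,E_6\), the coefficient of \(q^m\) is at most \(c^n(m+1)^{7n}\)
in absolute value. Siegel's lemma gives a nonzero integer polynomial
\(F\) in these series, of degree at most \(n\) and logarithmic height
\(O(n\log n)\), that vanishes at \(q=0\) to order \(M\gg n^3\). By
Nesterenko's multiplicity estimate \cite[Theorem~3]{Nes96}, \(M\ll n^3\).

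Write \(F=q^MF_1\). Then \(F_1(0)\) is a nonzero integer of logarithmic
height \(O(n\log n)\). In the expansion
\(F_1(0)=\sum_k(-q_0)^kF_1^{(k)}(q_0)/k!\), the \(k\)-th term has
absolute value at most \(|q_0|^k\). Since \(|k!|\ge p^{-k}\), there is
\(k\ll n\log n\) with \(|q_0^kF_1^{(k)}(q_0)|\ge e^{-cn\log n}\). The
series \(q^{M+k}F_1^{(k)}\) is an integer combination of the
\(\vartheta^lF\) with \(l\le k\). So for one such \(l\),
\[
 |q_0|^Me^{-cn\log n}\le|\vartheta^lF(q_0)|\le|q_0|^M .
\]
By Ramanujan's equations, \((12\vartheta)^lF=B(E_2,E_4,E_6)\) for an
integer polynomial \(B\) of degree and logarithmic height
\(O(n\log^2n)\). It satisfies \(\log|B(\theta)|^{-1}\asymp n^3\). If
\(|\theta-\alpha|<|B(\theta)|\), then \(|B(\alpha)|=|B(\theta)|\), and
Liouville's inequality gives \(n^3\ll\sz(\alpha)\,n\log^2n\). This fails
when \(n\) is a large constant times \(\sz(\alpha)^{8/15}\), which proves
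\eqref{eq:approximation}.

By Liouville's inequality we may assume that \(\rho_0\) is
transcendental. Since \(J(q_0)\) is algebraic, \(\Q(\theta)\) has
transcendence degree at most two. Choose \(\xi\in\Qbar_p\) with
\(|\xi|\le1\), algebraically independent of \(\rho_0\), such that
\(\theta\) is algebraic over \(\Q(\rho_0,\xi)\). Put \(R:=1+h(\rho)\) and
\(T:=R^9\). Suppose that \(R\) is large and
\(\log|\rho-\rho_0|^{-1}>R^{20}\).

Let \(\beta\) be algebraic and near \(\xi\). The implicit function
theorem gives an algebraic point of size \(O(R\sz(\beta))\) within
\(c\max(|\rho-\rho_0|,|\beta-\xi|)\) of \(\theta\). As
\((RT)^{8/5}=R^{16}\), it follows from \eqref{eq:approximation} that
\[
 \log^+|\beta-\xi|^{-1}\ll(R\sz(\beta))^{8/5}
 \qquad\text{whenever }\sz(\beta)\ll T .
\]
Let \(f\in\Z[X]\) be irreducible and nonconstant, with degree plus
logarithmic height equal to \(m\ll T\). Let
\(\delta_1\ge\delta_2\ge\cdots\) be the numbers
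\(\log^+|\beta-\xi|^{-1}\) for its roots. The discriminant of \(f\) is a
nonzero integer of logarithmic height \(O(m^2)\), and its \(p\)-adic
absolute value is at most \(e^{-k(k-1)\delta_k}\). So
\(\delta_k\ll m^2/k^2\) for \(k\ge2\), and by Gauss's lemma
\[
 \log|f(\xi)|^{-1}=\sum_k\delta_k\ll(Rm)^{8/5}+m(Rm)^{4/5}
 \ll R^{8/5}m^{9/5}.
\]
By Gelfond's inequality for factors, every nonzero \(f\in\Z[X]\) of
degree and logarithmic height at most \(T\) then satisfies
\(\log|f(\xi)|^{-1}\ll R^{8/5}T^{9/5}=o(T^2)\). But the box principle in
the ring of integers of \(\Q_p(\xi)\) gives such an \(f\) with
\(\log|f(\xi)|^{-1}\gg T^2\).
\end{proof}

Suppose that \(s\) is close to \(s_0\) along \(p\)-adic embeddings. Then
\(|x_2(s)|>1\), hence \(|x_1(s)|>1\), and so \(|x_1(s_0)|>1\). Let
\(q_0\) be the Tate parameter of \(x_1(s_0)\). By Ramanujan's equations
and the identity \(J_1=-JE_6/E_4\), the functions \(J_k(q_1)\) and
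\(J_k(q_2)\) are convergent Laurent series in \(t\) over
\(\Qbar(\theta)\).

At \(s\) we have \(q_1^a=q_2^b\). So \eqref{eq:chain} holds with
\(\psi'=\rho:=a/b\) and \(\psi''=0\), where \(h(\rho)\le\log N\).
Substitution in \(P\) gives an equation \(\cQ(t;\rho)=0\). The polynomial
\(\cQ\) is nonzero: for \(\rho=1\), the two expressions in
\eqref{eq:chain} are algebraically independent over the function field of
\(C\), by \eqref{eq:independent}. Thus \(|\cQ_0(\rho)|\ll|t|N^c\). By
Lemma~\ref{lem:padic}, \(\rho\) is eventually one of the finitely many
roots of \(\cQ_0\). This is impossible, since
\(\rho=\log|q_2|/\log|q_1|\to\infty\) in \(\R\).
Proposition~\ref{prop:single} is proved.

\section{Common poles}\label{sec:common}

\begin{definition}\label{def:conjugate}
A cusp \(s_0\) is \emph{self-conjugate} if there are an embedding
\(\sigma:K\to\CC\), a smooth projective curve \(\Gamma\), and finite maps
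\(p:\Gamma\to S^\sigma\) and \(p':\Gamma\to S^{\bar\sigma}\) with the
following properties. The functions \(x_1\circ p\) and \(x_2\circ p'\)
are related, so are \(x_2\circ p\) and \(x_1\circ p'\), and some point of
\(\Gamma\) maps to \((s_0^\sigma,s_0^{\bar\sigma})\).
\end{definition}

Fix a cusp \(s_0\), and complex embeddings as in
Proposition~\ref{prop:proximity}. Choose an analytic local parameter
\(t\), with algebraic coefficients, such that
\[
 q_1=t^{e_1},\qquad q_2=\gamma\,t^{e_2}e^{G(t)},\qquad
 \gamma\in\Qbar^\times,\quad G\in t\,\Qbar[[t]].
\]
Put \(r:=e_2/e_1\) and \(\ell_k:=2\pi i\tau_k\). Then
\(\ell_2-r\ell_1=L+G(t)\), where \(e^{e_1L}=\gamma^{e_1}\). Since
\(\tau_k\in\mathcal F\), there are finitely many possibilities for \(L\),
and we may assume that it is constant.

\begin{proposition}\label{prop:common}
We have \(\Re L=0\) and \(L\notin2\pi i\Q\), and \(s_0\) is
self-conjugate.
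\end{proposition}

\subsection{The equations}
Put \(\nu:=g_3/(2\pi i)\) and \(\lambda:=g_3\tau_1+g_4\). Then
\eqref{eq:g} reads
\begin{equation}\label{eq:mobius}
 \lambda=\nu\ell_1+g_4,\qquad\lambda^{-1}=g_1-\nu\ell_2 .
\end{equation}
With the real number \(\kappa:=g_1+rg_4\), it follows that
\begin{equation}\label{eq:w}
 r\lambda+\lambda^{-1}+\nu G(t)=w,\qquad\text{where}\quad w:=\kappa-\nu L .
\end{equation}
We have \(|\lambda|^2=y_1/y_2\to1/r\), \(\Im\lambda=g_3y_1\) and
\(y_1\gg h\). Hence
\begin{equation}\label{eq:sizes}
 N^{-1/2}\le|g_3|\ll1/h,\qquad N^{-1/2}\ll|\lambda-\bar\lambda|\ll1 .
\end{equation}
By \eqref{eq:isogeny}, the integer \(\sqrt N\,g_3\) has absolute value
\(h^{o(1)}\).

Let \(\cE\subset\Qbar((t))\) be generated over \(\Qbar\) by the
\(J_k(q_i)\) with \(k\le2\) and \(i=1,2\). By \eqref{eq:independent}, it
has transcendence degree five, and
\begin{equation}\label{eq:G}
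 G\text{ is transcendental over }\cE .
\end{equation}
The formulas \eqref{eq:chain} hold with \(\psi'=\lambda^{-2}\) and
\(\psi''=-2\nu\lambda^{-3}\), and define a dominant map
\((\lambda,\nu)\mapsto(\varphi',\varphi'')\). So there is a fixed nonzero
\(\cP\in\cE[\Lambda,V]\) such that, at \(s\),
\begin{equation}\label{eq:P}
 \cP(\lambda,\nu)=0 .
\end{equation}

\subsection{The real part of \texorpdfstring{\(L\)}{L}}
Suppose that \(\Re L\ne0\). Let \(\cQ(t;W,V)\) be the resultant, with
respect to \(\Lambda\), of \(\cP\) and \(r\Lambda^2+(GV-W)\Lambda+1\). It
is nonzero, since the second polynomial is irreducible and involves
\(W\). It vanishes at the bounded point \((w,\nu)\), so
\(|\cQ_0(w,\nu)|\ll|t|\). This point lies in \(\Pi\R^2\), where
\[
 \Pi=\begin{pmatrix}1&-iL\\0&i\end{pmatrix},\qquad
 \Pi\overline\Pi^{-1}=\begin{pmatrix}1&2\Re L\\0&-1\end{pmatrix}.
\]
Apply Lemma~\ref{lem:real} to an irreducible factor \(f\) of \(\cQ_0\).
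The number \(\Re L=\log|\gamma|\) is transcendental. So if (1) holds, it
still holds with \(2\Re L\) replaced by any complex number. Then \(Z\) is
stable under all maps \((W,V)\mapsto(W+aV,V)\), and is a line on which
\(V\) is constant. Since \(\nu\to0\), both cases of the lemma give
\(|f(w,\nu)|\gg|\nu|^c\). Thus \(|t|\gg N^{-c}\), a contradiction. Hence
\(\Re L=0\) and \(|\gamma|=1\).

\subsection{Passing to the limit}\label{subsec:limit}
We use A.~Robinson's field of asymptotic numbers. Fix a nonprincipal
ultrafilter on the index set, and take limits along it. For a sequence
\(a\) of complex numbers, put \(v(a):=\lim\log|a|/\log|t|\). The quotient
\(\{v>-\infty\}/\{v=+\infty\}\) is an algebraically closed valued field.
Let \(\KK\) be its completion. Evaluating a fixed convergent power series
on a sequence with \(v>0\) agrees with summing the series in \(\KK\).

Let \(\FF\subset\KK\) consist of the classes of sequences of algebraic
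numbers of size \(h^{o(1)}\). It is an algebraically closed field, and
contains \(\Qbar\) and the entries of \(g\). By Liouville's inequality,
such a sequence with \(v>0\) vanishes for almost all indices. So \(v\) is
trivial on \(\FF\). By Theorem~\ref{thm:forms}(2) for tori, with the
theorems of Lindemann and of Gelfond and Schneider,
\begin{equation}\label{eq:residues}
 \text{the residues of }2\pi i\text{ and, if }L\notin2\pi i\Q,
 \text{ of }L/(2\pi i)\text{ do not lie in }\FF .
\end{equation}
The residue of \(\nu\) is therefore transcendental over \(\FF\). So \(v\)
is trivial on the algebraic closure \(k\subset\KK\) of \(\FF(\nu)\), and
the Puiseux series in \(t\) over \(k\) form a subfield of \(\KK\). By
\eqref{eq:P} and \eqref{eq:sizes}, \(\lambda\) is a unit of
\(k[[t^{1/m}]]\) for some \(m\), and \(v(\lambda-\bar\lambda)=0\).

\begin{lemma}\label{lem:factor}
Suppose that \(a\lambda^2+(b\nu+b')\lambda+1=0\), with
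\(a,b,b'\in\FF((t^{1/m}))\) and \(b\ne0\). Then \(a\) and \(b\) are
algebraic over \(\cE\).
\end{lemma}

\begin{proof}
The polynomial \(a\Lambda^2+(bV+b')\Lambda+1\) is irreducible, and
\(\nu\) is transcendental over \(\FF((t^{1/m}))\). So this polynomial
generates the ideal of \((\lambda,\nu)\), and it divides \(\cP\). As its
constant term is \(1\), its coefficients are algebraic over \(\cE\).
\end{proof}

If \(L\in2\pi i\Q\), then \(w\in\FF\), and the lemma applied to
\eqref{eq:w} contradicts \eqref{eq:G}. Hence \(L\notin2\pi i\Q\).

\subsection{The conjugate point}
Write \(t^*,\lambda^*\) for the complex conjugates of \(t,\lambda\), and
\(\overline G\) for the series with conjugate coefficients. Put
\begin{equation}\label{eq:HU}
 H:=G(t)+\overline G(t^*),\qquad
 U:=\frac{\lambda^*}{\lambda-\lambda^*}\,H .
\end{equation}
The numbers \(\nu\) and \(L\) are purely imaginary, so \(w\) is real.
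Subtracting from \eqref{eq:w} its conjugate gives
\((\lambda-\lambda^*)(r-1/(\lambda\lambda^*))=-\nu H\), that is,
\begin{equation}\label{eq:lambda}
 r\lambda^*=\lambda^{-1}-\nu U .
\end{equation}
By \eqref{eq:mobius} and its conjugate, this says that
\(r\bar\ell_1-\ell_2=U+2\pi i(rg_4-g_1)/g_3\). The quotient
\((rg_4-g_1)/g_3\) is rational, with denominator \(h^{o(1)}\).
Exponentiating, we obtain
\begin{equation}\label{eq:t}
 t^*=\delta\,t\exp\bigl((G(t)+U)/e_2\bigr),
\end{equation}
where \(\delta^{e_2}/\gamma\) is a root of unity of order \(h^{o(1)}\).
In particular \(\delta\in\FF\).

Substituting \eqref{eq:lambda} and \eqref{eq:t} in \eqref{eq:HU} gives an
equation \(U=\Psi(U)\) in \(\KK\). Here \(\Psi\) is a power series with
coefficients in \(t\,k[[t^{1/m}]]\), because
\(\lambda-1/(r\lambda)\) is a unit. So \(\Psi\) is a contraction of
\(\{v>0\}\), and its fixed point is the limit of the iterates of \(0\).
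Thus \(U\), \(\lambda^*\), \(t^*\) and \(H\) lie in \(k[[t^{1/m}]]\).

\begin{lemma}\label{lem:H}
We have \(H=U=0\) in \(\KK\).
\end{lemma}

\begin{proof}
Equip \(k((t^{1/m}))\) with the derivation \(D_1=t\,d/dt\), and with
\(D_2=d/d\nu\), which acts on coefficients and kills \(\FF\). Adjoin an
element \(\ell\) with \(D_1\ell=1\) and \(D_2\ell=0\). Put
\(q_3:=t^{*e_1}\) and \(q_4:=\bar\gamma\,t^{*e_2}e^{\overline G(t^*)}\).
By \eqref{eq:t}, the elements \(z_i\) defined by
\begin{equation}\label{eq:z}
 z_1=e_1\ell,\qquad z_2=rz_1+G,\qquad rz_3=z_2+U,\qquad z_4=rz_1+U+H
\end{equation}
satisfy \(D_jz_i=D_jq_i/q_i\). Define \(\cE^*\) from \(q_3,q_4\) as
\(\cE\) was defined from \(q_1,q_2\). The compositum \(\cE\cE^*\) has
transcendence degree at most \(10\). The element \(\nu\) is
transcendental over \(\cE^*\subset\Qbar((t^*))\). So the conjugate of
\eqref{eq:P} shows that \(\lambda^*\) is algebraic over \(\cE^*(\nu)\).
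By \eqref{eq:lambda} and \eqref{eq:HU}, \(U\) and \(H\) are algebraic
over \(\cE\cE^*(\nu)\). Hence
\(\mathcal K:=\cE\cE^*(z_1,\dots,z_4)\) has transcendence degree at most
\(13\).

If \(D_2t^*\ne0\), then no two of the \(J(q_i)\) are related and
\((D_jz_i)\) has rank two. Theorem~\ref{thm:AS} would then give
transcendence degree at least \(14\). So \(D_2t^*=0\), and \(t^*\), \(H\)
and \(U\) lie in \(\FF((t^{1/m}))\).

Suppose that \(H\ne0\). Then \(U\) and
\(U+H=\lambda H/(\lambda-\lambda^*)\) are nonzero. Put
\(\mu:=\lambda^*/\lambda=U/(U+H)\). Equation \eqref{eq:lambda} becomes
\(r\mu\lambda^2+U\nu\lambda-1=0\). By Lemma~\ref{lem:factor}, \(\mu\) and
\(U\) are algebraic over \(\cE\), and hence so is \(H\). Now
\(\mathcal K\) has transcendence degree at most \(12\). By
Theorem~\ref{thm:AS}, \(J(q_3)\) or \(J(q_4)\) is related to \(J(q_1)\)
or \(J(q_2)\). The corresponding Tate parameters are multiplicatively
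dependent. The corresponding \(z_i\) are then proportional, since each is
a multiple of \(\ell\) plus a series without constant term. Comparing the
coefficients of \(\ell\), we find that one of \(rz_3,z_4\) equals one of
\(rz_1,z_2\). By \eqref{eq:z}, either \(U\in\{0,-G\}\) or
\(U+H\in\{0,G\}\). But \(U\) and \(U+H\) are nonzero and algebraic over
\(\cE\), so this contradicts \eqref{eq:G}.
\end{proof}

Thus \(t^*=\delta te^{G/e_2}\) and \(\overline G(t^*)=-G(t)\). Since
\(G\ne0\), the leading terms of this identity show that
\(\delta\in\Qbar\). So the sequence \(\delta\) is constant for almost all
indices, and \(\zeta:=\delta^{e_2}/\gamma\) is a fixed root of unity. As
\(\gamma\bar\gamma=1\), we obtain the identities
\[
 q_3^{e_2}=(\zeta q_2)^{e_1},\qquad q_4^{e_1}=\zeta^{e_1}q_1^{e_2}
\]
in \(\Qbar[[t]]\). So \(J(q_3)\) is related to \(J(q_2)\), and \(J(q_4)\)
to \(J(q_1)\). The Zariski closure of the formal arc \((t,t^*)\) in
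\(S^\sigma\times S^{\bar\sigma}\) is therefore a curve, and its
normalization is a curve \(\Gamma\) as in
Definition~\ref{def:conjugate}. This proves
Proposition~\ref{prop:common}.

\section{The polar divisors}\label{sec:divisors}

We now know that every cusp is a self-conjugate common pole. Let \(D\) be
the polar divisor of \(x_1\) minus that of \(x_2\).

\begin{lemma}\label{lem:torsion}
Some positive multiple of \(D\) is principal.
\end{lemma}

\begin{proof}
At a cusp \(a\), choose a nontrivial monomial \(u\) in \(q_1,q_2\) that
is a unit, and let \(m(a)\) be the order of \(\log(u/u(a))\). It does not
depend on \(u\), and it is finite by \eqref{eq:G}. On the
\(\Q\)-divisors supported at the cusps, consider the inner product
\[
 \langle F,F'\rangle:=\sum_aF_aF'_a/m(a).
\]
Let \(\mathcal T\) be the subspace spanned by the principal divisors with
this support. Write \(F^\perp\) for the orthogonal projection of \(F\) to
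\(\mathcal T^\perp\). These data are the same for all conjugates of
\(S\).

Fix a cusp \(s_0\), with \(\Gamma,p,p'\) as in
Definition~\ref{def:conjugate}. Related functions have the same poles,
and multiplicatively dependent Tate parameters there. So \(p\) and \(p'\)
define the same cusps on \(\Gamma\), and the same function \(m\). Under
either map, \(m\) is multiplied by the ramification index. Hence \(p^*\)
and \(p_*\) are adjoint. Both preserve principal divisors, so
\((p^*F)^\perp=p^*(F^\perp)\), and likewise for \(p'\).

Related functions also have \(\Q\)-linearly equivalent polar divisors.
This follows by pullback from \(X_0(M)\), where the difference is the
divisor of \(\Delta(M\tau)/\Delta(\tau)\). Therefore
\(p^*D+p'^*D\in\mathcal T\), and \(p^*(D^\perp)+p'^*(D^\perp)=0\). At a
point above \((s_0^\sigma,s_0^{\bar\sigma})\), the coefficient of the
left side is a positive multiple of \(D^\perp_{s_0}\). So
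\(D^\perp_{s_0}=0\) for every cusp \(s_0\), and \(D\in\mathcal T\).
\end{proof}

\begin{proof}[End of the proof of Theorem~\ref{thm:height}]
Let \(f\in K(S)\) have divisor \(nD\), with \(n\ge1\). For a nonzero
invariant differential \(\omega\) on \(A_2\), put
\[
 \varepsilon:=\Delta(A_2,\omega)/\Delta(A_1,\phi^*\omega)\in K(s).
\]
At a finite place, pass to a field over which both curves are semistable.
The minimal discriminants have absolute values \(\max(1,|x_i|)^{-1}\),
and \(\phi^*\) multiplies N\'eron differentials by a divisor of \(N\). At
a complex place,
\begin{equation}\label{eq:unit}
 \varepsilon=N^6\lambda^{-12}\Delta(\tau_2)/\Delta(\tau_1),
\end{equation}
where \(\lambda=g_3\tau_1+g_4\) and
\(|\lambda|^2=y_1/y_2\in[N^{-1},N]\). So at every place,
\(\log|\varepsilon|\) differs from \(\log^+|x_1|-\log^+|x_2|\) by an
error term, and the weighted sum of the absolute values of these terms is
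\(O(\log N)\). On the other hand, \(-\log|f|\) and
\(n(\log^+|x_1|-\log^+|x_2|)\) are Weil functions for the same divisor.
Hence \(\beta:=\varepsilon^nf(s)\) has height \(O(\log N)\).

Fix a cusp and use the notation of Section~\ref{sec:common}. Then
\(\beta\in\FF\). The function \((\Delta(\tau_2)/\Delta(\tau_1))^nf\) is a
unit of \(\Qbar[[t]]\). By \eqref{eq:unit}, the residue of \(\lambda\)
therefore lies in \(\FF\). By \eqref{eq:w}, so does the residue of
\(g_3L/(2\pi i)\). Since \(L\notin2\pi i\Q\), this contradicts
\eqref{eq:residues}.
\end{proof}

\section{Proofs of the main results}

\subsection{One isogeny relation}
\begin{proof}[Proof of Theorem~\ref{thm:one}]
We first find a finitely generated field of definition \(K\) for \(C\)
and \(P\), and \(\delta>0\), such that
\begin{equation}\label{eq:orbits}
 d=[K(s):K]\gg N^\delta\qquad(s\in\cS).
\end{equation}

Suppose that \(C\) is defined over \(\Qbar\). Then the jets
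\((s,\varphi_s',\varphi_s'')\) are algebraic. Expanding \(P\) in a basis
of \(\CC\) over \(\Qbar\), we may replace it by a component that does not
vanish on \(C\times\mathbb A^2\); this only enlarges \(\cS\). Then
\eqref{eq:orbits} follows from Theorem~\ref{thm:height} and the first
inequality of \eqref{eq:isogeny}. If a coordinate is constant, we take it
to be \(x_1\), and that inequality suffices.

Otherwise \(C\) has only finitely many algebraic points, and we argue by
gonality, as in \cite{Pil17}. If \(s\) is not algebraic, then
\(\Qbar(s)\) is the function field of \(X_0(N)\). So \(X_0(N)\) is
dominated by a variety with a generically finite map of degree \(O(d)\)
onto a projective space. Restricting to a general line shows that its
gonality is \(O(d)\). This gonality is \(\gg N\) by \cite{Abr96}, which
proves \eqref{eq:orbits}.

Now consider the triples
\((g,\tau_1,\tau_2)\in\GL_2^+(\R)\times\mathcal F^2\) such that
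\(\tau_2=g\tau_1\), \(j'(\tau_1)j'(\tau_2)\ne0\),
\((j(\tau_1),j(\tau_2))\in C\), and the jet at \(\tau_1\) of the arc
\((j(\tau),j(g\tau))\) satisfies \(P=0\). They form a set definable in
\(\R_{\mathrm{an},\exp}\). By \eqref{eq:g}, the conjugates of
\(s\in\cS\) over \(K\) give \(d\) such triples, with distinct pairs
\((\tau_1,\tau_2)\) and with integral matrices of height \(O(N^{10})\).

If \(\cS\) is infinite, then \(N\) is unbounded. By \eqref{eq:orbits} and
the counting theorem of Habegger and Pila \cite[Corollary~7.2]{HP16}, the
set then contains a real analytic arc on which \(g\) is semialgebraic and
\((\tau_1,\tau_2)\) is not constant. On this arc, the entries of \(g\)
have transcendence degree at most one over \(\CC\), and
\(x_1,x_2,\varphi',\varphi''\) have transcendence degree at most two. By
the chain rule, \(\tau_2,j'(\tau_2),j''(\tau_2)\) are rational in these
and in \(\tau_1,j'(\tau_1),j''(\tau_1)\).

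If both coordinates vary on \(C\), the total transcendence degree is thus
at most six, whereas Theorem~\ref{thm:AS} gives at least seven. If
\(x_1\) is constant, then so is \(\tau_1\). The total is then at most
three, whereas Theorem~\ref{thm:AS} for \(\tau_2\) gives four. Hence
\(\cS\) is finite.
\end{proof}

\subsection{Curves in \texorpdfstring{\(Y(1)^3\)}{Y(1)\^{}3}}\label{subsec:final}
\begin{proof}[Proof of Theorem~\ref{thm:main}]
The components with \(\codim Y\ge2\) lie over a finite set by
\cite[Theorem~1.1]{Pap26}. The case \(Y=Y(1)^3\) gives no atypical
component. Let \(Y\) be a special surface. Then \(Y^{(0)}\) is a
hypersurface that does not contain \(X\), so it gives none either. If a
coordinate is constant on \(Y\), then \(Y^{(1)}\) and \(Y^{(2)}\) are
empty. Up to permuting the coordinates, there remain the surfaces
\(\Phi_N(x_1,x_2)=0\), with \(k\in\{1,2\}\).

Let \(C_{12}\) be the closure of the projection of \(C\) to the first two
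coordinates. If it is a point, these surfaces miss \(C\). Otherwise it is
a Hodge generic curve, and \(C\to C_{12}\) has finite fibers. It has
finitely many special points \cite{And98}, which we discard. Define
\(\rho_k:X\to C_{12}\times\mathbb A^k\) by sending a jet to
\((x_1,x_2)\) together with the first \(k\) derivatives of \(x_2\) with
respect to \(x_1\). Over a modular point \(s\), the intersection
\(X\cap Y^{(k)}\) is the fiber of \(\rho_k\) over \((s,\varphi_s')\) or
\((s,\varphi_s',\varphi_s'')\).

The points whose fibers have dimension greater than \(\dim X-k-1\) form a
constructible set. It is not dense, because the target has dimension
\(k+1\). So it lies in the zero set of a polynomial \(P\) as in
Section~\ref{subsec:setup}, and Theorem~\ref{thm:one} applies.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:transverse}]
Two distinct special surfaces meet in special subvarieties of codimension
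two. Apart from the finitely many points on these, discard the singular
points of \(C\), the critical points of its nonconstant coordinates, and
the points at which two coordinates are singular moduli. A tangency at a
remaining point is with a surface \(\Phi_N(x_i,x_j)=0\). If \(F\) is an
irreducible equation of the corresponding projection of \(C\), the
tangency gives \(\partial_iF+\varphi_s'\partial_jF=0\). By
Theorem~\ref{thm:one}, this has finitely many solutions.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main} uses the dimension three only through
\cite{Pap26}. So the same statement holds for every Hodge generic curve
in \(Y(1)^n\) that satisfies the ordinary Zilber--Pink conjecture. This
includes the curves of \cite{HP12,DO25} and those in \(Y(1)^4\) not
defined over \(\Qbar\) \cite{ADEF26}. Granting \cite{Ope26}, it includes
all curves.
\end{remark}

\begin{remark}\label{rem:limits}
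We do not treat varieties of jets whose projection to \(Y(1)^n\) has
dimension greater than one. Nor do we prove Pila's conjecture in the form
stated in \cite{Asl22}. There the two jets may also differ by a
reparametrization, which adds a rational parameter to the equation
\(P=0\). The zeros in Lemma~\ref{lem:real} are then no longer isolated,
and our argument would need a measure of algebraic independence for the
complex periods.
\end{remark}

\end{document}
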